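\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\AF}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[The Nash map of two families of hypersurfaces]{The Nash map of two families of hypersurfaces, without wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leyton-\'Alvarez proved that the Nash map is bijective for two families of hypersurfaces of $\AF^4_\KK$, and determined their essential divisors. In Section \ref{sec:two} we give a short proof, which uses no wedges, curve selection lemma or toric geometry. For the first family we compare the orders of $q$ linear forms. For the second we rescale the parameter of an arc and obtain a line on a smooth surface. Perturbations by terms of higher weight are treated directly.

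Section \ref{sec:def}, which is independent, reproves two deformation theorems from the same article.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a variety over an algebraically closed field $\KK$ of characteristic zero. Nash \cite{Nas} attached an essential divisor to each maximal family of arcs through the singular locus of $V$, and asked whether the resulting injection $\mathcal N_V$ is bijective. This holds for surfaces \cite{FP} and toric varieties \cite{IK}. It can fail in every dimension at least three \cite{IK,dF,JK}.

The main result of \cite{Ley} (Theorems 4.1 and 4.10, with Corollaries 4.2 and 4.11) gives a positive answer for the threefolds
\[
h_q(x_1,x_2)+k_{pq}(x_3,x_4)=0\qquad\text{and}\qquad h_q(x_1,x_2)+k_q(x_3,x_4^2)=0,
\]
and counts their essential divisors. The proof constructs toric resolutions and applies Reguera's wedge criterion, which rests on her curve selection lemma \cite{Reg06}. It then lifts all admissible wedges by a case analysis of factorizations in $K[[s,t]]$.

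Other routes cover part of this result. For $q=2$ the first family is of type $cA$, and its families of arcs are described by Johnson and Koll\'ar \cite{JK}. For $q\geq3$ I know of no earlier proof besides that of \cite{Ley}. The second family has a smooth minimal model, so the theorem of de Fernex and Docampo \cite{dFD} applies to it. For $q\geq 4$ one can instead use the theorem of Lejeune-Jalabert and Reguera on non-uniruled divisors \cite{LR}. Both theorems again depend on the curve selection lemma.

In Section \ref{sec:two} the only theorem on arcs that we quote is Nash's own. For the first family, the orders of the linear factors of $h_q$ add up to $pq$ on every exceptional divisor, and this excludes all inclusions between families of arcs. The test used is the valuative criterion of Reguera and Pl\'enat \cite{Reg95,Ple,PP}, and the constant sum imitates the classical treatment of $xy=z^n$. For the second family, the one inclusion that this test leaves open would put a line through the generic point of a smooth surface of degree $q\geq3$. Lines play the converse role in the counterexamples of Ishii and Koll\'ar \cite[\S4]{IK}. Our resolutions are those of \cite{Ley}, presented as ordinary blow-ups.

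Section \ref{sec:def} treats Theorems 3.7 and 3.11 of \cite{Ley}, on deformations, and is not needed for the main result. Section \ref{sec:pre} recalls Nash's theorem and constructs the resolutions.

\section{Preliminaries and reminders}\label{sec:pre}

\subsection{The arc space and the Nash problem}

Let $V$ be an affine variety whose only singular point is $0$, and let $V^s_\infty$ be the space of arcs through $0$. Let $Y\to V$ be a resolution whose exceptional fibre is a divisor, and let $E$ be a component of this fibre. The arcs of $Y$ with origin on $E$ form an irreducible set. Write $\alpha_E\in V_\infty^s$ for the image of its generic point, and $N(E)$ for the closure of $\alpha_E$. The lift of $\alpha_E$ meets $E$ transversally at the generic point of $E$. Thus the order of a function along $\alpha_E$ is its order along $E$.

\begin{theorem}[Nash; see {\cite[Lemma 2.12 and Theorem 2.15]{IK}}]\label{th:nash}
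The space $V^s_\infty$ is the union of the $N(E)$. If $N(E)$ is maximal among these sets, then $E$ is essential and $\mathcal N_V(N(E))=E$. Every essential divisor is one of the $E$.
\end{theorem}

So if there is no inclusion $N(E')\subset N(E)$ with $E'\neq E$, then $\mathcal N_V$ is bijective and the essential divisors are exactly the $E$.

Vanishing to at least a given order is a closed condition on arcs. This gives the \emph{valuative criterion}: for every regular function $\varphi$ on $V$,
\begin{equation}\label{eq:val}
N(E')\subset N(E)\quad\Longrightarrow\quad \ord_{E'}\varphi\geq\ord_E\varphi .
\end{equation}

\subsection{Resolution of the singularities}\label{ss:res}

Fix $p,q\geq2$ and $m\in\{2,3\}$. On $\AF^4_\KK$ take coordinates $x=(x_1,\dots,x_m)$ of weight $p$ and $z=(z_1,\dots,z_{4-m})$ of weight $1$. Write $\wt\varphi$ for the least weight of a monomial of $\varphi$, with $\wt0=\infty$. For $1\leq r\leq p$,
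\begin{equation}\label{eq:wt}
r|a|+|b|\geq\tfrac rp\wt(x^az^b),\quad\text{with equality if and only if $r=p$ or $b=0$.}
\end{equation}

Let $f(x,z)$ be quasi-homogeneous of weight $pq$, and suppose that neither $f(x,z)$ nor $f(x,0)$ has a critical point other than the origin. Then $f$ is irreducible, and $H=\{f(x,0)=0\}\subset\PP^{m-1}$ is smooth. Let $g$ be a polynomial with $\wt g>pq$. This includes every $g$ whose exponents lie in the Newton polyhedron of $f$ and off its compact faces. Put
\[
V=\{f=0\},\qquad V'=\{f+g=0\}.
\]
We shall see that $0$ is an isolated singular point of $V'$. As in \cite{Ley}, only this singularity is studied: if there are others, we replace $V'$ by an affine neighbourhood of $0$ that omits them. Taking $g=0$ gives $V'=V$.

Blow up the origin of $\AF^4_\KK$, with exceptional divisor $D_1$. For $r=1,\dots,p-1$, blow up the intersection of $D_r$ with the strict transform of $\{x=0\}$, with exceptional divisor $D_{r+1}$. We keep the names $D_r$ for strict transforms.

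Call a vector \emph{normalized} if a chosen coordinate equals $1$. Denote by $U_r$ the charts
\[
x=u^r\xi,\quad z=u\zeta\qquad(\zeta\text{ normalized}).
\]
The first blow-up is covered by the charts $U_1$ and the charts $x=v\xi$, $z=v\zeta$ with $\xi$ normalized. Blowing up $\{u=\xi=0\}$ in $U_r$ produces $U_{r+1}$ and the charts $x=u^rv^{r+1}\xi$, $z=uv\zeta$ with $\xi,\zeta$ normalized. In the latter, $D_r=\{u=0\}$ and $D_{r+1}=\{v=0\}$.

\begin{proposition}\label{pr:res}
The strict transform $Y$ of $V'$ is a resolution. Its exceptional fibre is a normal crossing divisor with the following components:
\begin{enumerate}
\item for each $1\leq r<p$ and each component $C$ of $H$, the closure of the subset $\{u=0,\ \xi\neq0,\ [\xi]\in C\}$ of $U_r$;
\item the closure of the subset $\{u=0,\ f(\xi,\zeta)=0\}$ of $U_p$.
\end{enumerate}
At the generic point of each component, $u$ is a local equation for it.
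\end{proposition}

\begin{proof}
By \eqref{eq:wt}, $f+g$ vanishes to order $rq$ on $D_r$. Divide it by these exceptional factors to obtain the equation of $Y$. Again by \eqref{eq:wt}, this equation restricts to $f(\xi,0)$ on $D_r$ for $r<p$, and to $f(\xi,\zeta)$ on $D_p\cap U_p$. By Euler's formula, $Y$ therefore cuts smooth hypersurfaces on $D_r$ and $D_r\cap D_{r+1}$ for $r<p$, and on $D_p\cap U_p$. These sets cover the exceptional locus. So $Y$ is smooth along this locus and transverse to its strata. By properness, $0$ is an isolated singular point of $V'$.

For $r<p$, the map $[\xi]:D_r\to\PP^{m-1}$ is a locally trivial fibration with irreducible fibres, and $Y\cap D_r$ is the preimage of $H$. This gives the components of the first kind. Next, $D_p\setminus D_{p-1}$ is the quotient of $\{z\neq0\}$ by the weighted action of $\KK^*$. Its intersection with $Y$ is the image of $\{f=0,\ z\neq0\}$, which is irreducible. As $Y\cap D_p\cap D_{p-1}$ has dimension one, the surface $Y\cap D_p$ is irreducible.
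\end{proof}

\section{Two families of hypersurfaces of $\AF^4_\KK$ with bijective Nash map}\label{sec:two}

The non-degeneracy with respect to the Newton boundary assumed in \cite{Ley} will not be used.

\subsection{The first family}

Let $p,q\geq2$, and let $h$ and $k$ be binary forms without multiple factors, of degrees $q$ and $pq$. The polynomial
\[
f=h(x_1,x_2)+k(z_1,z_2)
\]
satisfies the hypotheses of Section \ref{ss:res} with $m=2$.

\begin{theorem}\label{th:one}
The Nash map $\mathcal N_V$ is bijective. There are $(p-1)q+1$ essential divisors over $V$, namely all the components listed in Proposition \ref{pr:res}.
\end{theorem}

\begin{corollary}\label{co:one}
The same holds for $V'=\{f+g=0\}$ whenever $\wt g>pq$.
\end{corollary}

Factor $h=l_1\cdots l_q$ into linear forms. Then $H$ consists of the $q$ points $l_i=0$. Proposition \ref{pr:res} gives components $E_{i,r}$ for $1\leq i\leq q$ and $1\leq r<p$, and one more component $E_0\subset D_p$. Set $E_{i,p}=E_0$ for every $i$, and let $\nu_{i,r}$ be the order along $E_{i,r}$.

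Work in $U_r$ with $\zeta=(1,\zeta_2)$, and let $j\neq i$. The functions $l_j(\xi)$ and $\zeta_2$ are algebraically independent on $E_{i,r}$. Indeed, for $r<p$ they are coordinates on the plane $u=l_i(\xi)=0$. For $r=p$, the irreducible equation $h(\xi)+k(1,\zeta_2)$ is not a polynomial in these two functions alone. Hence
\begin{equation}\label{eq:mon}
\text{for $j\neq i$, $\nu_{i,r}$ is the monomial valuation of weights $(r,1,1)$ on $\KK[l_j,z_1,z_2]$.}
\end{equation}

\subsubsection{Proof of the bijectivity of the Nash map}

Both statements follow from the next proposition.

\begin{proposition}\label{pr:L}
For each $i$ there is a polynomial $L_i$ such that $\nu_{j,r}(L_i)=r$ for all $j\neq i$ and $1\leq r\leq p$, and
\[
\nu_{i,1}(L_i)>\nu_{i,2}(L_i)>\dots>\nu_{i,p}(L_i)=p .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:one} and Corollary \ref{co:one}]
Suppose that $N(E_{i',r'})\subset N(E_{i,r})$. By \eqref{eq:val}, $\nu_{i',r'}(L_i)\geq p$. So either $i'=i$, or $r'=p$ and we may take $i'=i$. Now \eqref{eq:val} gives $r'\leq r$ when applied to $L_i$, and $r'\geq r$ when applied to $L_j$ with $j\neq i$. The two divisors coincide, and Theorem \ref{th:nash} concludes the proof.
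\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:L} for $g=0$]
Take $L_i=l_i$. On $V$ we have $l_1\cdots l_q=-k(z)$. By \eqref{eq:mon}, $\nu_{i,r}(k)=pq$ and $\nu_{i,r}(l_j)=r$ for $j\neq i$. Therefore $\nu_{i,r}(l_i)=pq-(q-1)r$.
\end{proof}

\begin{example}
For $x_1^3+x_2^3+z_1^9+z_2^9$, the orders of $(l_1,l_2,l_3)$ on the seven divisors are $(3,3,3)$ and the permutations of $(5,2,2)$ and $(7,1,1)$.
\end{example}

Theorem \ref{th:one} is now proved. For the corollary we correct $l_i$ by Newton's method.

\begin{proof}[Proof of Proposition \ref{pr:L} for arbitrary $g$]
Use coordinates $(l_i,y,z)$, where $y$ is a multiple of some $l_j$, $j\neq i$, chosen so that $h/l_i\equiv y^{q-1}$ modulo $l_i$. Write $f+g=F(l_i,y,z)$. For $\varphi\in\KK[y,z]$ with $\wt\varphi>p$, put $B=F(\varphi,y,z)$, so that $\wt(B-k)>pq$. Let $y^{q-1}\psi$ be the sum of the terms of $B$ divisible by $y^{q-1}$. Then $\wt\psi>p$. If $\psi\neq0$, Taylor's formula gives
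\[
F(\varphi-\psi,y,z)=B-y^{q-1}\psi+\bigl(\text{terms of weight}>\wt(y^{q-1}\psi)\bigr).
\]
So replacing $\varphi$ by $\varphi-\psi$ increases $\wt\psi$. Starting from $\varphi=0$, we reach $\wt(y^{q-1}\psi)>p^2q$ in finitely many steps.

Set $L_i=l_i-\varphi$. Then $F=L_iA+B$, where the part of $A$ of least weight is $h/l_i$. By \eqref{eq:wt} and \eqref{eq:mon},
\[
\nu_{j,r}(L_i)=r\quad(j\neq i),\qquad \nu_{i,p}(L_i)=p,\qquad \nu_{i,r}(A)=(q-1)r .
\]
Since $L_iA=-B$ on $V'$, \eqref{eq:mon} gives
\[
\nu_{i,r}(L_i)=\min\{\,|b|-(q-1-a)r\ :\ y^az^b\text{ occurs in }B\,\}.
\]
The monomials with $a\geq q-1$ have weight greater than $p^2q$. By \eqref{eq:wt} their order exceeds $pq=\nu_{i,r}(k)$, so they do not affect the minimum. Each remaining expression is strictly decreasing in $r$, and hence so is the minimum.
\end{proof}

\subsection{The second family}

Let $q\geq3$, and let $h$ and $k$ be binary forms of degree $q$ without multiple factors, with $k(1,0)\neq0$. Put
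\[
G(x,w)=h(x_1,x_2)+k(x_3,w),\qquad f=G(x,z^2).
\]
The surface $S=\{G=0\}\subset\PP^3$ and the plane curve $H=\{G(x,0)=0\}$ are smooth. It follows that $f$ satisfies the hypotheses of Section \ref{ss:res} with $m=3$ and $p=2$.

\begin{theorem}\label{th:two}
The Nash map $\mathcal N_V$ is bijective. There are two essential divisors over $V$, namely the components listed in Proposition \ref{pr:res}.
\end{theorem}

\begin{corollary}\label{co:two}
The same holds for $V'=\{f+g=0\}$ whenever $\wt g>2q$.
\end{corollary}

Since $H$ is irreducible, there are two components $E_1\subset D_1$ and $E_2\subset D_2$. The chart $U_1$ shows that $x$ has order $1$ along $\alpha_{E_1}$. In $U_2$ we have $x=z^2\xi$ and $E_2=\{z=0,\ G(\xi,1)=0\}$. So $\alpha_{E_2}$ has the form
\begin{equation}\label{eq:arc}
x=\bar b\,t^2+\cdots,\qquad z=\bar c\,t+\cdots,
\end{equation}
where $\bar c\neq0$ and $(\bar b:\bar c^{\,2})$ lies over the generic point of $S$.

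\subsubsection{Proof of the bijectivity of the Nash map}

We treat all $g$ at once.

\begin{proposition}\label{pr:line}
If $N(E_2)\subset N(E_1)$, then over some extension field there is a line in $S$ through $(\bar b:\bar c^{\,2})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:two} and Corollary \ref{co:two}]
The orders of $x$ and \eqref{eq:val} exclude $N(E_1)\subset N(E_2)$. By adjunction a line on $S$ has self-intersection $2-q<0$, so it does not move. Thus $S$ has finitely many lines, and it acquires no new ones over extensions of $\KK$. None of them contains the generic point of $S$, so Proposition \ref{pr:line} excludes $N(E_2)\subset N(E_1)$. Now apply Theorem \ref{th:nash}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:line}]
Every local domain, Noetherian or not, is dominated by a valuation ring of its fraction field \cite[Theorem 10.2]{Mat}. Choose such a ring $(R,\mathfrak m)$ for the local ring of the integral scheme $N(E_1)$ at $\alpha_{E_2}$. Then $\alpha_{E_1}$ is an arc
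\[
x(t)=at+bt^2+\cdots,\qquad z(t)=ct+\cdots
\]
with coefficients in $R$, and it reduces to \eqref{eq:arc} modulo $\mathfrak m$. So the vector $a$ is nonzero and has entries in $\mathfrak m$. One of these entries, say $\lambda$, divides the others. Write $a=\lambda e$, so that the reduction $\bar e$ is nonzero.

Substitute $t=\lambda T$:
\[
x(\lambda T)=\lambda^2\bigl(eT+bT^2+\lambda(\cdots)\bigr),\qquad
z(\lambda T)=\lambda\bigl(cT+\lambda(\cdots)\bigr).
\]
Insert this in $f+g=0$, divide by $\lambda^{2q}$ and reduce modulo $\mathfrak m$. The contribution of $g$ vanishes because $\wt g>2q$. We obtain
\[
0=G(\bar eT+\bar bT^2,\ \bar c^{\,2}T^2)=T^q\,G(\bar e+\bar bT,\ \bar c^{\,2}T).
\]
Hence $S$ contains the line joining the distinct points $(\bar e:0)$ and $(\bar b:\bar c^{\,2})$.
\end{proof}

\section{Families of $m$-jet spaces and arc spaces}\label{sec:def}

This section is a complement and has its own notation.

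\subsection{Families of $m$-jet spaces}

Let $f=x_1^{a_1}+\dots+x_n^{a_n}$ with all $a_i>1$. Let $F=f+\sum_{j\geq1}s^jg_j$, where the polynomials $g_j$ lie in the integral closure of $(x_1^{a_1},\dots,x_n^{a_n})$. Write $W_m$ for the space of $m$-jets of $\{F=0\}$ relative to $\KK[[s]]$. The following is \cite[Theorem 3.7]{Ley}, with the reduced structure that its author specifies in \cite{Ley2}. The implicit function theorem replaces the inductive construction of \cite[Lemma 3.6]{Ley}.

\begin{theorem}
For $0\leq m\leq\infty$, the scheme $(W_m)_{\rm red}$ is flat over $\KK[[s]]$.
\end{theorem}

\begin{proof}
We need that $s$ lies in no minimal prime. As in \cite{Ley}, it suffices to extend each point of the fibre $s=0$, with values in a field $K$, to a point over $K[[s]]$. Represent the point by $\phi\in K[[t]]^n$. If $\phi=0$, use the zero jet. Otherwise we may assume that $N=\min_i\ord_t\phi_i^{a_i}$ is attained at $i=1$. Every monomial of every $g_j$ has order at least $N$ along $\phi$. So
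\[
t^{-N}\bigl(F((1+u)\phi_1,\phi_2,\dots,\phi_n,s)-f(\phi)\bigr)
\]
belongs to $K[[u,s,t]]$. At $u=s=0$ it vanishes, and its $u$-derivative is the unit $a_1t^{-N}\phi_1^{a_1}$. It therefore has a root $u(s,t)$ with $u(0,t)=0$. Then $((1+u)\phi_1,\phi_2,\dots,\phi_n)$ is the required extension.
\end{proof}

\begin{remark}
Flatness can fail without the reduction. Take $f=x^{12}+y^{12}+z^{12}$, $g=(xyz)^4$ and $F=f+sg$. With formal derivatives as coordinates, $W_3$ is defined by $F,F',F'',F'''$. Dividing a Wronskian by $(xyz)^9$ gives an operator
\[
\Lambda(u)=(xyz)^{-9}\operatorname{Wr}(x^{12},y^{12},z^{12},u)
\]
of order three with polynomial coefficients. Since $\Lambda(f)=0$, the function $s\Lambda(g)=\Lambda(F)$ is zero on $W_3$. Substituting $(1,e^t,e^{3t})$ shows that $\Lambda(g)$ is a nonzero polynomial. It has degree $7$ in $x,x',x'',x'''$, and likewise for $y$ and $z$. So it is not in $(x^9,y^9,z^9)$, which contains $f,f',f'',f'''$. Thus $s$ is a zero divisor on $W_3$.
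\end{remark}

\subsection{Families of arc spaces and the Nash map}

Let $f\in\KK[x_1,\dots,x_n]$ be quasi-homogeneous of degree $d$ for positive integer weights $v$. Assume that $f$ contains a pure power of each variable and is non-degenerate with respect to its Newton boundary. Let $g$ have only monomials of weight greater than $d$. Suppose that $0$ is the only singular point of $V=\{f=0\}$ and of $V'=\{f+g=0\}$.

By \cite{Var}, an admissible regular subdivision of the Newton fan resolves both hypersurfaces, with strict transforms transverse to the exceptional torus orbits. For every positive weight vector $\rho$, the polynomials $f$ and $f+g$ have the same initial form $f_\rho$. So the two exceptional fibres have the same components.

The next statement is \cite[Theorem 3.11]{Ley}. I include a proof for completeness and do not claim that it is shorter than the original. It combines the usual elimination of higher coefficients of arcs (compare \cite{Reg06}) with Krull's proof of the principal ideal theorem.

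\begin{theorem}
If a component $E$ is in the image of $\mathcal N_V$, then it is in the image of $\mathcal N_{V'}$.
\end{theorem}

\begin{proof}
Put $F(x,s)=s^{-d}(f+g)(s^{v_1}x_1,\dots,s^{v_n}x_n)$ and $x_i(t)=\sum_{j\geq1}x_{i,j}t^j$. Let $A$ be the quotient of $\KK[s,x_{i,j}]$ by the coefficients of $F(x(t),s)$.

A dense open subset $E^\circ$ of $E$ lies in the torus orbit of a ray $\rho$. As $F_\rho=f_\rho$, the strict transform of $\{F=0\}$ is smooth over the $s$-line along $E^\circ\times\AF^1$. Its relative arcs with origin there form an irreducible set, whose generic point gives a prime $Q$ of $A$. We have $s\notin Q$ and $Q\subset P$, where $P$ is the point $\alpha_E$ of the fibre $s=0$. The weighted action identifies $\Spec A[1/s]$ with $(V')^s_\infty\times\mathbb G_m$, and $Q$ with the generic point of $N(E)\times\mathbb G_m$. By hypothesis $P$ is minimal over $sA$. We must show that $Q$ is a minimal prime.

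By non-degeneracy, some $\partial_if_\rho$ is nonzero at the leading coefficients of $\alpha_E$. So $\partial_iF(x(t),s)=\sum c_jt^j$ has the same finite order $e$ at $P$ and at $Q$. Thus $I=(c_0,\dots,c_{e-1})\subset Q$ and $c_e\notin P$.

Let $j>e$. By Taylor's formula, the coefficient of $t^{j+e}$ in $F(x(t),s)$ is, modulo $I$, the sum of $c_ex_{i,j}$ and a polynomial free of $x_{i,j},x_{i,j+1},\dots$. After inverting $c_e$, we can use these equations to eliminate the $x_{i,j}$ with $j>e$. Finitely many equations remain. So $(A/I)[1/c_e]$ is a polynomial ring, in countably many variables, over a finitely generated $\KK[s]$-algebra $B$.

Being minimal over $s$, the prime $P$ of this ring is extended from $B$. The localization at such a prime is Noetherian \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. Hence every prime of $O=A_P$ containing $I$ is finitely generated. A ring whose primes are finitely generated is Noetherian \cite[Theorem 3.4]{Mat}. Therefore $O/sO$ is Artinian, and $O/Q^{(r)}$ is Noetherian for each symbolic power $Q^{(r)}\subset O$.

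For large $r$ we now have $Q^{(r)}+sO=Q^{(r+1)}+sO$. Since $s\notin Q$, this gives $Q^{(r)}=Q^{(r+1)}+sQ^{(r)}$. Nakayama's lemma in $O/Q^{(r+1)}$ gives $Q^{(r)}=Q^{(r+1)}$. Applied again in $A_Q$, it gives $Q^rA_Q=0$. So $Q$ is minimal.
\end{proof}

\end{document}
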